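\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}

\def\C{{\mathbb C}}
\def\g{\mathfrak g}
\def\bb{\mathfrak b}
\def\n{\mathfrak n}
\def\tor{\mathfrak t}
\def\s{\mathfrak s}
\def\h{\mathfrak h}
\def\fa{\mathfrak a}
\def\cB{{\mathcal B}}
\def\cN{{\mathcal N}}
\def\cI{{\mathcal I}}
\def\cR{{\mathcal R}}
\def\cU{{\mathcal U}}
\def\cE{{\mathcal E}}
\def\one{{\bf 1}}
\def\half{\frac12}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\trdeg}{trdeg}
\newenvironment{pf}{\noindent{\bf Proof:}}{\ $\blacksquare$\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}

\begin{document}

\begin{center}
{\large\bf Singular vectors and Verma's theorem for arbitrary algebraic Lie algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
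\end{center}

\begin{abstract}
We study singular vectors in Verma modules over the Lie algebra of an arbitrary complex linear algebraic group.
For every highest weight, generic or not, we determine the exact order of growth of the number of singular
vectors, of their multiplicities and of the number of their weights. The exponents are given by the coranks of
two matrices built from the structure constants. As a consequence we obtain a necessary and sufficient condition
for Verma's multiplicity one theorem, and show that the multiplicities are unbounded whenever it fails.
The exponents are computed for the conformal Galilei algebras with half-integer $\ell$ in any spatial dimension.
\end{abstract}

\section{Introduction}

A singular vector in a Verma module is the same thing as a homomorphism between two Verma modules, or dually an
invariant differential operator. For a semisimple Lie algebra the basic facts go back to Verma \cite{Verma} and
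Bernstein, Gelfand and Gelfand \cite{BGG}: a Verma module has only finitely many independent singular vectors,
and at most one of any given weight. The symmetry algebras of nonrelativistic physics are not semisimple, and
for them both statements can fail.

Singular vectors for non-semisimple algebras have been studied one family at a time. The Schr\"odinger algebra
was treated in \cite{DDM}. Aizawa, Isaac and Kimura \cite{AIK} found the singular vectors for the conformal
Galilei algebras with nonzero mass in one spatial dimension, and further members of the family were considered
in \cite{AI,AKS,ACS,LMZ}. K\v{r}i\v{z}ka and Somberg \cite{KS} classified the homomorphisms of Verma modules in
one spatial dimension for integer $\ell$. Highest weight theory for truncated current algebras was developed in
\cite{Wilson,CT}. A formalism covering such families together was asked for in \cite{AI}, but we know of no
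result that says, for a general Lie algebra and a given highest weight, how many singular vectors there are or
whether Verma's theorem holds.

Our purpose is to answer these two questions for the Lie algebra $\g$ of any linear algebraic group. This class
contains all perfect Lie algebras and all conformal Galilei algebras. To a highest weight $\lambda$ we attach
two integers $\delta\geq c\geq0$, which are found by linear algebra. We prove that the number of independent
singular vectors up to level $m$ has exact order $m^\delta$, that their largest multiplicity has order $m^c$,
and that the number of their weights has order $m^{\delta-c}$. All multiplicities are at most one precisely when
$c=0$. The integers do not depend on the values of $\lambda$ on a maximal torus. Special values of a conformal
weight may therefore create new singular vectors, as they do in \cite{AIK}, but they never change the orders
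of growth and never destroy multiplicity one.

The proof removes the nilpotent part of $\g$ in stages, using abelian and Heisenberg ideals. This strategy, and
the trace correction that accompanies it, belong to the theory of Mackey, Dixmier and Duflo \cite{Dix,Duflo}.
The idea of running such an induction over fields of rational functions appears in \cite{Sad,Yak}. Related
comparisons of invariant differential operators with coadjoint orbits were made for nilpotent groups in
\cite{CG,FLMM}. To control the non-generic weights at the last stage we use Casimir elements and a theorem of
Knop \cite{Knop}.

Section \ref{Sec:Pre} defines the two exponents and collects four elementary lemmas. The main results, Theorems
\ref{thm-main} and \ref{thm-verma}, are proved in \S\ref{Sec:SV}. They are applied to the conformal Galilei
algebras in \S\ref{Sec:CGA}.

\section{Triangular decompositions, conventions and preliminaries}
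\label{Sec:Pre}

Let $G$ be a connected linear algebraic group over $\C$ and $T$ a maximal torus, of dimension $r$. A one
parameter subgroup of $T$, with generator $h_0\in\tor$, gives a decomposition
\[
\g=\g^-\oplus\g^0\oplus\g^+
\]
according to the sign of the eigenvalues of ${\rm ad}\,h_0$. We call it {\em triangular} if $\g^0$ is solvable,
which is the case for generic $h_0$. Then $\bb=\g^0\oplus\g^+$ is the Lie algebra of a connected solvable group
$B=T\ltimes N$ with $N$ unipotent, and $\bb=\tor\oplus\n$. Elements of $\tor^*$ are extended to $\bb$ by zero
on $\n$.

Fix a character $\lambda$ of $\bb$ and let $V^\lambda=U(\g)\otimes_{U(\bb)}\C_\lambda$ be the Verma module.
For $\nu\in\tor^*$ put
\[
\Sing_\nu=\{w\in V^\lambda\ |\ xw=(\lambda-\nu)(x)w,\ x\in\bb\}=\Hom_\g(V^{\lambda-\nu},V^\lambda).
\]
These are the {\em singular vectors} of {\em level} $\nu(h_0)$, among which we count the highest weight vector.
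There are no other eigenvectors of $\bb$, because $x-\lambda(x)$ is locally nilpotent for $x\in\n$.

The group $B$ acts on the affine space $X=\{\xi\in\g^*\ |\ \xi|_\n=\lambda|_\n\}$. For generic $\xi\in X$ we
define
\begin{equation}
\delta=\dim\g^--{\rm rank}\ \xi([\n,\g^-]),\qquad c=\dim\g^--{\rm rank}\ \xi([\bb,\g^-]).
\label{exponents}
\end{equation}
The ranks of these two bilinear pairings are the dimensions of the orbits $N\xi$ and $B\xi$. Let
$\tor_1\subset\tor$ be the kernel of the action of $\tor$ on $\C(X)^N$. Equivalently, $\tor_1$ is the projection
to $\tor$ of a generic stabilizer $\bb_\xi$. Rational invariants separate generic orbits (Rosenlicht
\cite{Ros}), so
\begin{equation}
\trdeg\C(X)^N=\delta+r,\qquad \trdeg\C(X)^B=c+r,\qquad \dim\tor/\tor_1=\delta-c.
\label{trdegs}
\end{equation}
Transcendence degrees are over $\C$ unless another field is named.

The induction takes us beyond Lie algebras. A {\em Lie--Rinehart algebra} over a commutative $\C$-algebra $R$ is
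a complex Lie algebra and $R$-module $L$, with an $R$-linear Lie homomorphism $L\to{\rm Der}\,R$, such that
$[x,fy]=f[x,y]+x(f)y$. Ours are always free of finite rank, and have a distinguished basis element $\one$ which
is central and acts as zero on $R$. We write $U(L)$ for the enveloping algebra and $S(L)$ for the symmetric
Poisson algebra, in both cases with $\one$ identified with the unit. By the PBW theorem \cite{Rin}, the
filtration of $U(L)$ by {\em order}, in which $R$ has order 0 and $L$ has order 1, satisfies
$\gr U(L)=\Sym_R(L/R\one)$.

\begin{lemma}\label{lem-straight}
Let $R$ be a localization of $\C[t_1,\ldots,t_s]$, and fix an ordered basis of $L$. Let $E\subset U(L)$ be a
finite dimensional $\C$-subspace containing $1$. There are a polynomial $\Delta$, invertible in $R$, and a
constant $\kappa$ with the following property. Each element of $E^m$ is a $\C$-linear combination of ordered
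monomials of length at most $\kappa m$, whose coefficients are products of at most $\kappa m$ factors from
$t_1,\ldots,t_s,\Delta^{-1}$. The coefficient may be placed at any prescribed position in the ordering.
\end{lemma}
\begin{pf}
Choose $\Delta$ so that $\C[t,\Delta^{-1}]$ contains the PBW coefficients of $E$, the structure constants, and
all $y(t_i)$ for $y$ in the basis. Give $t_i$ and $\Delta^{-1}$ weight 1, and the basis elements other than
$\one$ a large common weight. Then reordering two factors only produces additional terms of smaller weight.
\end{pf}

\begin{lemma}\label{lem-count}
Let $k$ be a field and $Y\subset k[t_1,\ldots,t_s]$ a $k$-subspace of polynomials of degree at most $m$. If all
ratios of nonzero elements of $Y$ lie in a field of transcendence degree at most $j$ over $k$, then
$\dim Y\leq(m+1)^j$.
\end{lemma}
\begin{pf}
Fix a monomial order. Rational functions with linearly independent leading exponents are algebraically
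independent. Hence the $\dim Y$ distinct leading exponents of $Y$ lie in one coset of a lattice of rank at most
$j$. A suitable projection onto at most $j$ coordinates is injective on this coset.
\end{pf}

We call a vector in a $\bb$-module {\em finite} if it lies in a finite dimensional submodule which integrates to
a rational representation of $B$. Suppose that $\bb$ acts by derivations on a finitely generated field $K/\C$,
and that $K$ is the fraction field of its finite elements. A $K$-space $Y$ with an action of $\bb$ satisfying
$x(fy)=x(f)y+f\,xy$ is called {\em admissible} if it is spanned by finite vectors.

\begin{lemma}\label{lem-finite}
Stable subspaces, quotients and tensor products of admissible spaces are admissible. Every nonzero $\n$-stable
$K$-subspace of an admissible space contains a nonzero $\n$-invariant. A finite dimensional admissible space has
a basis $e_j$ with
\begin{equation}
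x e_j\in\chi_j(x)e_j+\sum_{i<j}Ke_i\quad(x\in\bb),\qquad\chi_j\in\tor^*.
\label{triangular}
\end{equation}
\end{lemma}
\begin{pf}
Clearing denominators shows that every vector becomes finite after multiplication by a nonzero element of $K$.
The theorems of Engel and Lie, applied to the module which this multiple generates, give an invariant of $\n$
and an eigenvector of $\bb$. The basis is obtained by passing to successive quotients.
\end{pf}

We can write $K$ as the function field of an affine $B$-variety. Let ${\sf H}\subset B_K$ be the stabilizer of
its generic point. This is an algebraic group over $K$, and its Lie algebra $\h$ consists of the elements of
$K\otimes\bb$ that act as zero on $K$. Put $\h_\n=\h\cap(K\otimes\n)$. A finite dimensional admissible space is
the generic fibre of a $B$-equivariant coherent sheaf, so it is a rational ${\sf H}$-module.

\begin{lemma}\label{lem-ros}
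For a finite dimensional admissible space $Y$ we have $K\otimes_{K^\n}Y^\n=Y^{\h_\n}$. If ${\cal X}$ is the
generic fibre of a $B$-equivariant affine bundle, then $\trdeg K({\cal X})^\bb-\trdeg K^\bb$ is the codimension
of a generic ${\sf H}$-orbit in ${\cal X}$. The same holds for $\n$ and ${\sf H}\cap N_K$.
\end{lemma}
\begin{pf}
By Rosenlicht's theorem, after shrinking the base and extending scalars to the algebraic closure of the field of
invariants, the base is a single orbit. Invariant rational sections of a homogeneous bundle correspond to the
vectors in one fibre that are fixed by the stabilizer, and orbits in the total space correspond to orbits of the
stabilizer in that fibre. Stabilizers in $N$ are connected.
\end{pf}

\section{Singular vectors and their multiplicities}
\label{Sec:SV}

The argument consists of three steps.
\begin{enumerate}
\item Replace $\g$ by a sequence of Lie--Rinehart algebras with decreasing isotropy, keeping track of the
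singular vectors and of the field $\C(X)^N$.
\item Express $\delta$, $c$ and $\tor_1$ through the semisimple Lie algebra which remains at the end.
\item Bound the multiplicities and the number of weights from above, and the total number of singular vectors
from below. The three bounds turn out to match.
\end{enumerate}

\subsection{Reduction of the isotropy algebra}

Let $L$ be a Lie--Rinehart algebra over a field $K=\C(t_1,\ldots,t_s)$ of rational functions, and let
$\phi:\bb\to L$ be a Lie homomorphism, extended $K$-linearly to $K\otimes\bb$. We put
\[
\cI=\{x\in L\ |\ x(K)=0\},\qquad \cN=K\phi(\n),\qquad \cB=K\phi(\bb).
\]
The {\em isotropy algebra} $\cI$ is a Lie algebra over $K$. Let $F$ be a finite dimensional $K$-space with a
representation of $L$ such that $(fx)e=f(xe)$, $x(fe)=x(f)e+f\,xe$ and $\one F=0$. We call $(K,L,\phi,F)$ a
{\em datum} if
\begin{enumerate}
\item[(D1)] $K$ is the fraction field of its finite elements, $L$ and $F$ are admissible, and $\one\notin\cN$;
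\item[(D2)] every $x\in\h$ that acts nilpotently on $F$ belongs to $\h_\n$.
\end{enumerate}
The only role of $F$ is to distinguish $\tor$ from $\n$. In particular, (D2) implies that $\one\notin\cB$ and
that $K\otimes\tor$ injects into $L/(K\one+\cN)$.

To a datum we attach
\[
V=U(L)/U(L)\cB,\qquad \tilde V=U(L)/U(L)\cN,\qquad A=\tilde V^\n,\qquad
\cE=\big(\Frac S(L)/S(L)\cN\big)^\n.
\]
The generator of $V$ or $\tilde V$ is denoted by $v$, and $\Sing_\nu\subset V$ is the subspace on which each
$\phi(x)$ acts as $-\nu(x)$. The space $A$ is an algebra with product $(uv)(u'v)=uu'v$, and it contains
$\phi(\tor)v$.

The {\em initial datum} has $K=\C$, $L=\g\oplus\C\one$, $\phi(x)=x-\lambda(x)\one$, and $F$ a faithful
representation of $G$. For this datum $V=V^\lambda$ and $\cE=\C(X)^N$.

Let $\cR$ be the radical of $\cI$, and let $\cU$ be the set of elements of $\cR$ that act nilpotently on
$F\oplus\cI$. By Lie's theorem, $\cU$ is the largest ideal of $\cI$ acting nilpotently on $F\oplus\cI$, and it
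contains $K\one+[\cI,\cR]$. It is also an ideal of $L$. Indeed, its formation commutes with field extensions, so
for $x\in L$ it is preserved by the semilinear automorphism $\exp(\epsilon x)$ over $K((\epsilon))$.
Replacing $F$ by the sum of its composition factors under $L$, we may assume that $\cU F=0$. We call the datum
{\em terminal} if $\cU=K\one$.

\begin{lemma}\label{lem-polar}
If the datum is not terminal, there are a $\bb$-stable abelian subspace $\Lambda$ with
$K\one\subsetneq\Lambda\subset\cU$, and a Lie--Rinehart algebra $\hat L$ over the polynomial ring
$R=S(\Lambda)$, with the following properties.
\begin{enumerate}
\item[{\rm(i)}] $U(L)=U(\hat L)$ and $S(L)=S(\hat L)$. Both identifications send $\phi(x)$ into $\hat L$, and
the two images differ by $\chi(x)\one$ for some $\chi\in\tor^*$.
\item[{\rm(ii)}] $\hat L/R\one$ has rank $\dim L/\Lambda$, and a $K$-basis of $\cB/(\cB\cap\Lambda)$ extends to
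an $R$-basis of it.
\item[{\rm(iii)}] There is an $R$-linear surjection $\hat L\to R\otimes_KL/\cU$, compatible with $\phi$ and with
the actions on $K$, through which $R\otimes_KF$ becomes an $\hat L$-module.
\end{enumerate}
\end{lemma}
\begin{pf}
Suppose first that $\cU$ contains an abelian ideal $\Lambda\supsetneq K\one$ of $L$. We take $\hat L=RL$,
formed in $U(L)$ or in $S(L)$. The two versions have the same brackets, and (i)--(iii) follow from the PBW
theorem.

Suppose that there is no such ideal. Then the centre of $\cU$ is $K\one$. The intersection of $[\cU,\cU]$ with
the second centre of $\cU$ is an abelian ideal of $L$, and it is larger than $K\one$ unless
$[\cU,\cU]\subset K\one$. Thus $\cU$ is a Heisenberg algebra. By Lemma \ref{lem-finite} we can choose a stable
line in $\cU/K\one$, then one in its orthogonal complement modulo that line, and so on. This gives a stable
Lagrangian subspace $\Lambda/K\one$ with a basis $q_j$ as in (\ref{triangular}). Choose $p_j\in\cU$ with
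$[p_i,q_j]=\delta_{ij}\one$ and $[p_i,p_j]=0$.

Let $Q$ be the $K$-space of polynomials of degree at most 2 in the $p_j,q_j$. Symmetrization identifies the Lie
algebra $L+Q\subset S(L)$ with its counterpart in $U(L)$. For $x\in L$, the values $[x,p_j]$, $[x,q_j]$ define a
$K$-linear derivation of $\cU$ which kills $\one$, so they are produced by an element $\theta(x)\in Q$. Hence
the centralizer $\bar L$ of all $p_j,q_j$ in $L+Q$ is a Lie--Rinehart algebra over $K$ with
$\bar L/K\one\cong L/\cU$. By the PBW theorem, $U(L)$ is the tensor product over $\C$ of $U(\bar L)$ and the
Weyl algebra on the $p_j,q_j$, and likewise $S(L)=S(\bar L)\otimes\C[p,q]$. We put
\[
\hat L=R\bar L\oplus\bigoplus_jRp_j,\qquad R=K[q].
\]
As $\Lambda$ is stable, $\theta(\phi(x))$ has no terms $p_ip_j$, so $\phi(x)\in\hat L$. Symmetrizing its terms
$q_ip_j$ adds the constant $\half\sum_j\chi_j(x)$. This proves (i). For (ii), note that $\cB\cap\cU$ maps into
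$\bigoplus Kp_j\cong\cU/\Lambda$ and that $\cB/(\cB\cap\cU)$ injects into $L/\cU$. The map in (iii) is the
one that kills $\one$ and the $p_j$.
\end{pf}

\begin{thm}\label{thm-step}
For a datum that is not terminal, there is a datum $(K',L',\phi',F')$ with $\dim_{K'}\cI'<\dim_K\cI$ and the
following properties.
\begin{enumerate}
\item[{\rm(i)}] $\cE'=\cE$ as fields with an action of $\tor$.
\item[{\rm(ii)}] $A$ embeds in $A'$ as an algebra, with $\phi(h)v\mapsto\phi'(h)v'$ for $h\in\tor$. For each
$a'\in A'$ there is a nonzero $a\in A$ with $aa'\in A$.
\item[{\rm(iii)}] $\Sing_\nu$ embeds in $\Sing'_\nu$. For each finite dimensional $\C$-subspace $E\subset U(L)$
containing $1$ there is such a subspace $E'\subset U(L')$ with $\Sing_\nu\cap\, E^mv\subset E'^{\,m}v'$ for all
$m$ and $\nu$.
\end{enumerate}
\end{thm}
\begin{pf}
{\em The new algebra.} By (D2) we have $\Lambda\cap\cB=\Lambda\cap\cN$, and we call this space $\Lambda_0$.
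It generates a $\bb$-stable prime ideal $I\subset R$. Put
\[
\bar R=R/I,\qquad K'=\Frac\bar R,\qquad \hat L^I=\{x\in\hat L\ |\ x(I)\subset I\},\qquad
L'=K'\otimes_{\bar R}(\hat L^I/I\hat L).
\]
Thus $L'$ is the kernel of the map $K'\otimes_R\hat L\to\Hom_K(\Lambda_0,K')$ given by the action of $\hat L$
on $R$. The space $\cI'/K'\one$ lies in the kernel of the action of $K'\otimes_R\hat L/R\one$ on $K$. This kernel
has dimension $\dim\cI-\dim\Lambda$, so $\dim\cI'<\dim\cI$.

{\em A trace correction.} The algebra $\hat L^I$ preserves the $\bar R$-module $V^{\Lambda_0}$, but $I\hat L$
need not kill it. For $b\in I$ and $z\in\hat L$, the element $bz=zb-z(b)$ acts as $-z(b)$.
Consider the adjoint action of $\hat L^I$ on the admissible $K'$-space $Y=K'\otimes(\hat L/\hat L^I)$. By Lemma
\ref{lem-finite} the line $\det Y$ contains a $\bb$-eigenvector $\omega$. Define $\tau:\hat L^I\to K'$ by
$x\omega=\tau(x)\omega$. Then $\tau$ is $R$-linear, and
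\[
\tau([x,y])=x(\tau(y))-y(\tau(x)),\qquad \tau\circ\phi\in\tor^*.
\]
The element $bz$ acts on $Y$ as $y\mapsto-y(b)z$, which has trace $-z(b)$. Hence $\tau(bz)=-z(b)$, and
$x\mapsto x-\tau(x)$ defines an action of $U(L')$ on $K'\otimes V^{\Lambda_0}$. We let $\phi'(x)$ be the class of
$\phi(x)\in\hat L\subset U(L)$ plus $\tau(\phi(x))\one$, so that it acts on this module exactly as $\phi(x)$
does. Finally we put $F'=K'\otimes_KF$.

{\em The new modules.} Filter $V$ by order with respect to $\hat L$. By Lemma \ref{lem-polar}(ii) and the PBW
theorem,
\[
\gr V=\Sym_{\bar R}\big(\bar R\otimes_R\hat L/(R\one+R\cB)\big).
\]
In particular $V^{\Lambda_0}$ is torsion free over $\bar R$. An element $b\in\Lambda_0$ lowers the order by one,
and induces on $\gr V$ the $\bar R$-linear derivation $y\mapsto-y(b)$. Over $K'$ these derivations have constant
coefficients, and their common kernel is $\Sym_{K'}(L'/(K'\one+\cB'))=\gr V'$. This kernel contains
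$K'\otimes\gr(V^{\Lambda_0})$. The natural map $V'\to K'\otimes V^{\Lambda_0}$ induces the inclusion of $\gr V'$
into $K'\otimes\gr V$, so it is bijective. The same argument applies to $\tilde V$, and we obtain
\begin{equation}
V'=K'\otimes_{\bar R}V^{\Lambda_0},\qquad \tilde V'=K'\otimes_{\bar R}\tilde V^{\Lambda_0}.
\label{newmodules}
\end{equation}

{\em The axioms.} The space $\hat L$ is a stable subspace of $S(L)$, so it is admissible. Lemma
\ref{lem-finite} now gives (D1), where $\one\notin\cN'$ because $\cN'$ kills $v\neq0$. An element of $\h'$ acts
as zero on $K$, so it lies in $K'\otimes_K\h$. By (\ref{triangular}) it is nilpotent on $F'$ if and only if it
is killed by the linear forms $\chi_j$ of $F$. Their common kernel on $\h$ is $\h_\n$, which gives (D2).

{\em Proof of {\rm(i)}.} The ring $S(L)/S(L)\cN$ is a polynomial ring over $\bar R$, on which $\Lambda_0$ acts
by the derivations $y\mapsto-y(b)$. The $\Lambda_0$-invariants of its fraction field therefore form the fraction
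field of $S(L')/S(L')\cN'$. Since $\Lambda_0\subset\cN$, they include all $\n$-invariants. The constants $\chi$
and $\tau\circ\phi$ vanish on $\n$, and do not affect the action of $\tor$ by brackets.

{\em Proof of {\rm(ii)}.} An element of $A$ is an endomorphism of $\tilde V$, and by (\ref{newmodules}) it
induces one of $\tilde V'$. This gives the embedding. For $a'\in A'$, the set of $f\in\bar R$ with
$fa'\in\tilde V^{\Lambda_0}$ is a nonzero $\n$-stable ideal. It contains a nonzero invariant $f$ by Lemma
\ref{lem-finite}, and we take $a=fv$.

{\em Proof of {\rm(iii)}.} The embedding comes from (\ref{newmodules}). Localize $R$, $\hat L$ and $V$ at $I$.
Choose a basis $\one,y_i,z_j,x_k$ of the localized $\hat L$, where the $x_k$ form a basis of $\cB$ modulo
$\Lambda_0$, the $z_j$ lie in $\hat L^I$, and $\one,z_j,x_k$ give a basis of $L'$. The localized module is
$\bigoplus y^\alpha z^\beta K'v$, and $V'$ is the part with $\alpha=0$. Apply Lemma \ref{lem-straight} with the
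coefficient placed just before the $x_k$. It shows that $V'\cap E^mv$ lies in the span of the vectors
$z^\beta fv$, where $|\beta|\leq\kappa m$ and $f$ is a product of at most $\kappa m$ elements of a fixed finite
set. These vectors lie in $E'^{\,m}v'$ for a suitable $E'$.
\end{pf}

\subsection{The terminal datum}

Starting from the initial datum, finitely many applications of Theorem \ref{thm-step} lead to a terminal one.
From now on $(K,L,\phi,F)$ denotes this terminal datum, and $d_0=\dim L/(K\one+\cN)$. When we speak of tori,
roots and orbits, scalars are extended to the algebraic closure $\bar K$.

Since $[\cI,\cR]\subset K\one$, a Levi subalgebra $\s$ commutes with $\cR$, and $\cI=\s\oplus\cR$ is a sum of
ideals. Let $G_0$ be the adjoint group of $\s$. The identity component of ${\sf H}$ acts on $\s$ through a
connected solvable subgroup $B_0=T_0\ltimes N_0\subset G_0$. The Lie algebras $\bb_0$ and $\n_0$ are the
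projections to $\s$ of
\[
\cB_0=\cB\cap\cI=\phi(\h),\qquad \cN_0=\cN\cap\cI=\phi(\h_\n).
\]
An element of $\cN_0$ is nilpotent on $F\oplus\cI$ by (\ref{triangular}). Hence so are its two commuting
components, and its component in $\cR$ lies in $\cU=K\one$. The Lie algebra of a maximal torus of ${\sf H}$ acts
on $\cR$ both semisimply and nilpotently, so it acts as zero. Writing $Z(\cI)$ for the centre of $\cI$, we
conclude that
\begin{equation}
\cN_0=\{x-\psi(x)\one\ |\ x\in\n_0\},\qquad \cB_0\subset\s\oplus Z(\cI),
\label{terminal}
\end{equation}
where $\psi\in\n_0^*$ vanishes on $[\bb_0,\n_0]$.

Choose a Borel subalgebra $\tor_\s\oplus\n_\s$ of $\s$ with $\tor_0\subset\tor_\s$ and $\n_0\subset\n_\s$. Let
$\fa\subset\tor_0$ be the kernel of the action of $\tor_0$ on $\n_\s/\n_0$, and put
$Y_\psi=\{\eta\in\s^*\ |\ \eta|_{\n_0}=\psi\}$.

We need the following result of Knop (\cite{Knop}, Satz 7.1; see also \cite{Tim}, \S8). Let a connected reductive
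group act on a smooth irreducible variety $Z$ in characteristic zero. The {\em complexity} of $Z$ is the
transcendence degree of the field of rational invariants of a Borel subgroup, and the {\em rank} of $Z$ is the
rank of the lattice of weights of its rational eigenfunctions. Then the codimension of a generic orbit in $T^*Z$
is twice the complexity plus the rank.

\begin{lemma}\label{lem-orbits}
The stabilizer in $\bb_0$ of a generic point of $Y_\psi$ is conjugate to $\fa$ under $N_0$. A generic
$B_0$-orbit in $\bb_0^\perp\subset\s^*$ has dimension $\dim\bb_0/\fa$.
\end{lemma}
\begin{pf}
Identify $\s^*$ with $\s$. The torus $T_0$ has a fixed point in the affine space $Y_\psi$. Adding a generic
multiple of a regular element of $\tor_\s$, we obtain a fixed point $\eta\in Y_\psi$ which is regular
semisimple. Its stabilizer in $\n_0$ is zero. If $\Sigma$ is a $T_0$-stable complement to $\n_0\eta$ in
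$\n_0^\perp$, then as $T_0$-modules
\[
\Sigma\cong\tor_\s\oplus\n_\s/\n_0\oplus(\n_\s/\n_0)^*.
\]
The equivariant map $B_0\times_{T_0}(\eta+\Sigma)\to Y_\psi$ is \'etale at the base point, and the generic
stabilizer of $\tor_0$ on $\Sigma$ is $\fa$. This proves the first claim. The same argument applies to
$Y_0=\n_0^\perp$.

Now compare the $G_0$-variety $Z=G_0/B_0$ with the $(G_0\times T_0)$-variety $\hat Z=G_0/N_0$. They have the same
complexity. The variety $\hat Z$ is quasi-affine, $T_0$ acts faithfully on it, and each nonzero $T_0$-weight space
of regular functions contains a highest weight vector of $G_0$. Hence the rank of $\hat Z$ exceeds that of $Z$ by
$\dim T_0$. By Knop's theorem, the codimension of a generic $B_0$-orbit in $\n_0^\perp$ exceeds that in
$\bb_0^\perp$ by $\dim T_0=\dim\n_0^\perp-\dim\bb_0^\perp$. The two orbits therefore have the same dimension.
\end{pf}

\begin{lemma}\label{lem-numbers}
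We have
\begin{equation}
\delta+r=\trdeg K^\n+d_0-\dim\n_0,\qquad c+r=\trdeg K^\bb+d_0-\dim\bb_0/\fa.
\label{numbers}
\end{equation}
Each $h\in\tor_1$ is the $\tor$-component of some $x\in\bar K\otimes_K\h$ with $\phi(x)\in\fa+Z(\cI)$.
\end{lemma}
\begin{pf}
By Theorem \ref{thm-step}(i), the quantities in (\ref{trdegs}) and the subspace $\tor_1$ can be computed from
the terminal datum. The ring $S(L)/S(L)\cN$ consists of the functions on the $d_0$-dimensional affine space
\[
{\cal X}=\{\xi\in L^*\ |\ \xi(\one)=1,\ \xi(\cN)=0\}.
\]
By (\ref{terminal}), restriction to $\s$ maps ${\cal X}$ equivariantly onto $Y_\psi$.

We claim that the connected stabilizer in ${\sf H}$ of a generic $\eta\in Y_\psi$ acts trivially on the fibre over
$\eta$. By Lemma \ref{lem-orbits} and (\ref{terminal}), the Lie algebra of its unipotent radical lies in
$\h_\n\cap\ker\phi$, which acts as zero on $L/\cN$. Next, $\h$ acts as zero on the successive quotients of
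\[
K\one+\cN+\s\ \subset\ \cI+\cN\ \subset\ \cI+\cB\ \subset\ L.
\]
So a torus in the stabilizer acts trivially on the directions of the fibre. It also has a fixed point there, and
the claim follows.

Thus a generic point of ${\cal X}$ has the same stabilizer in $\h$ as its image in $Y_\psi$. Lemmas
\ref{lem-ros} and \ref{lem-orbits} give (\ref{numbers}). The last statement holds because $\tor_1$ spans the
projection of this stabilizer, and conjugation does not change $\tor$-components.
\end{pf}

\subsection{Upper and lower bounds}

We now return to the singular vectors of $V^\lambda$, and prove the three estimates announced above.

\begin{lemma}\label{lem-mult}
There is a constant $\kappa$ such that $\dim\Sing_\nu\leq(\kappa m+1)^c$ whenever $\nu(h_0)\leq m$.
\end{lemma}
\begin{pf}
For the terminal datum, $\gr V$ is the ring of polynomial functions on $W=(L/(K\one+\cB))^*$, a space of
dimension $d_0-r$. Restriction to $\s$ maps $W$ equivariantly onto a subspace containing $\bb_0^\perp$. By Lemma
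\ref{lem-orbits}, a generic ${\sf H}$-orbit in $W$ has dimension at least $\dim\bb_0/\fa$. Lemma \ref{lem-ros} and
(\ref{numbers}) then give
\begin{equation}
\trdeg(\Frac\gr V)^\bb\leq c.
\label{zerolevel}
\end{equation}

A vector of level at most $m$ in $V^\lambda$ lies in $(\C+\g)^mv$. By Theorem \ref{thm-step}(iii), the space
$\Sing_\nu$ embeds in $E^mv\subset V$ for a fixed finite dimensional $E$. The symbols of its elements span a
$\C$-subspace of $\gr V$ of the same dimension. This subspace consists of $\bb$-eigenvectors of weight $-\nu$, so
all its ratios lie in the field in (\ref{zerolevel}). By Lemma \ref{lem-straight}, with a basis of $\cB$ placed
last, multiplication by a power of $\Delta$ turns it into a space of polynomials over $\C$ of degree $O(m)$. Lemma
\ref{lem-count} completes the proof.
\end{pf}

\begin{lemma}\label{lem-link}
The weights $\nu$ with $\Sing_\nu\neq0$ have only finitely many restrictions to $\tor_1$.
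\end{lemma}
\begin{pf}
Let $V_0=U(\cI)/U(\cI)\cB_0$. By the PBW theorem $V=\bigoplus y^\alpha V_0$, where the $y_i$ span a complement to
$\cI+\cB$ in $L$. Since $[\cI,L]\subset\cI$, the filtration by $|\alpha|$ is $U(\cI)$-stable, and its
quotients are sums of copies of $V_0$. Taking a leading coefficient of a nonzero singular vector, we find
$0\neq w\in V_0$ with
\[
\phi(x)w=-\nu(x)w,\qquad x\in\h.
\]
We now extend scalars to $\bar K$.

Let $\mathfrak m\oplus\mathfrak u$ be the standard parabolic subalgebra of $\s$ whose Levi part is determined by
the simple roots that vanish on $\fa$. Then $\fa$ is central in $\mathfrak m$. The algebra $\mathfrak u$ is
generated by the root spaces whose roots involve exactly one of the remaining simple roots, with coefficient
one. These have nonzero $\fa$-weight. So they lie in $\n_0$, by the definition of $\fa$, and hence in
$[\bb_0,\n_0]\subset\ker\psi$. It follows from (\ref{terminal}) that $\mathfrak uw=0$.

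Fix $h\in\tor_1$, take $x$ as in Lemma \ref{lem-numbers}, and write $\phi(x)=a+z$ with $a\in\fa$ and
$z\in Z(\cI)$. The centre of $U(\s)$ acts on $\mathfrak u$-invariant vectors through the Harish-Chandra
homomorphism into the centre of $U(\mathfrak m)$, and the latter is integral over the image. Hence there is a
monic polynomial $P$, with coefficients in the centre of $U(\s)$, such that $P(a)$ kills every
$\mathfrak u$-invariant vector. Thus $P(-\nu(h)-z)$ is a central element of $U(\cI)$ which kills $w$.

Since $\gr V_0$ is a domain, a central element of $U(\cI)$ acts on $V_0$ either injectively or as zero. So the
image of the centre in ${\rm End}\,V_0$ is a domain, and $P(-\nu(h)-z)$ vanishes in it. A monic polynomial over a
domain has finitely many roots, and $P$ and $z$ do not depend on $\nu$. Therefore $\nu(h)$ takes finitely many
values.
\end{pf}

\begin{lemma}\label{lem-lower}
There is a constant $\kappa>0$ such that $\sum_{\nu(h_0)\leq m}\dim\Sing_\nu\geq\kappa m^\delta$ for all
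$m\geq1$.
\end{lemma}
\begin{pf}
We first work with the terminal datum and put $e=\dim\n_0=\dim\cN_0$. Let $\tilde V_k$ be the part of $\tilde V$
of order at most $k$, which has dimension $\binom{k+d_0}{d_0}$. Choose a finite dimensional $B$-submodule that
spans $L$. The products of at most $k$ of its elements, applied to $v$, span $\tilde V_k$ over $K$. They are
killed by all words of length $jk+1$ in $\phi(\n)$, for a constant $j$.

Elements of $\cN_0$ commute with $K$. A product of them therefore acts $K$-linearly, and is a $K$-linear
combination of words of the same length in $\phi(\n)$. Hence $J^{jk+1}\tilde V_k=0$, where $J$ is the augmentation
ideal of the enveloping algebra of $\cN_0$ over $K$. By Nakayama's lemma the dual module of $\tilde V_k$ has
$\dim\tilde V_k^{\cN_0}$ generators, so
\[
\dim_K\tilde V_k^{\cN_0}\geq\binom{k+d_0}{d_0}\Big/\binom{jk+e}{e}.
\]
Lemma \ref{lem-ros}, applied to every $\tilde V_k$, gives $\gr(\tilde V^{\cN_0})=K\cdot\gr A$. By Lemma
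\ref{lem-count} this algebra has transcendence degree at least $d_0-e$ over $K$. As $\gr A$ contains $K^\n$,
equation (\ref{numbers}) yields $\trdeg\gr A\geq\delta+r$.

Let $A_0\subset A$ be the algebra of the initial datum. By Theorem \ref{thm-step}(ii), the symbols of elements of
$A_0$ generate the same field as $\gr A$. The algebra $A_0$ is the sum of its weight spaces under commutation
with $\phi(\tor)$, and this action preserves the order. The symbols of a basis of $\phi(\tor)$ are algebraically
independent by (D2). We can therefore choose weight vectors $a_1,\ldots,a_\delta\in A_0$ whose symbols are
algebraically independent over them. The ordered monomials in the $a_i$ are then linearly independent over
$\C[\phi(\tor)]$.

For the initial datum, $\tilde V=U(\g^-)\otimes\C[\phi(\tor)]$. Its component of weight $-\nu$ is a free right
$\C[\phi(\tor)]$-module of finite rank, and the corresponding component of $A_0$ is the kernel of the polynomial
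matrix by which $\phi(\n)$ acts. The space $\Sing_\nu$ is the kernel of the same matrix at $\phi(\tor)=0$. The rank
of a matrix cannot increase under specialization, so $\dim\Sing_\nu$ is at least the number of ordered monomials
in the $a_i$ of weight $-\nu$. There are at least $\kappa m^\delta$ such monomials of level at most $m$.
\end{pf}

\subsection{Growth of singular vectors and multiplicity one}

We write $f(m)\asymp g(m)$ if $f(m)/g(m)$ lies between two positive constants for all $m\geq1$.

\begin{thm}\label{thm-main}
Let $\g$ be the Lie algebra of a complex linear algebraic group, with a triangular decomposition as in
\S\ref{Sec:Pre}. Let $\lambda$ be any character of $\bb$, and define $\delta$ and $c$ by {\rm(\ref{exponents})}.
Let $\Omega_m$ be the set of $\nu$ with $\nu(h_0)\leq m$ and $\Sing_\nu\neq0$. Then
\[
\sum_{\nu\in\Omega_m}\dim\Sing_\nu\asymp m^\delta,\qquad
\max_{\nu\in\Omega_m}\dim\Sing_\nu\asymp m^c,\qquad
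|\Omega_m|\asymp m^{\delta-c}.
\]
The union of the $\Omega_m$ lies in finitely many translates of the subspace $\tor_1^\perp\subset\tor^*$, which
has dimension $\delta-c$.
\end{thm}
\begin{pf}
The last statement is Lemma \ref{lem-link} together with (\ref{trdegs}). The elements of $\Omega_m$ are points of
the character lattice of $T$ of norm $O(m)$, so $|\Omega_m|=O(m^{\delta-c})$. The maximum is $O(m^c)$ by Lemma
\ref{lem-mult}. By Lemma \ref{lem-lower},
\[
\kappa m^\delta\leq\sum_{\nu\in\Omega_m}\dim\Sing_\nu\leq|\Omega_m|\cdot\max_{\nu\in\Omega_m}\dim\Sing_\nu,
\]
which forces all three estimates to be sharp.
\end{pf}

When $c=0$, the bound in Lemma \ref{lem-mult} is exactly one. Also, every $B$-orbit in $X$ lies in a coset of
$\bb^\perp$, and these cosets have dimension $\dim\g^-$. Theorem \ref{thm-main} therefore gives the following
extension of Verma's theorem.

\begin{thm}\label{thm-verma}
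Let $\lambda$ be any character of $\bb$, and let $\xi\in\g^*$ be generic subject to $\xi|_\n=\lambda|_\n$.
\begin{itemize}
\item If $B\xi$ is open in $\xi+\bb^\perp$, then $\dim\Hom_\g(V^{\lambda'},V^\lambda)\leq1$ for every $\lambda'$.
Otherwise these dimensions are unbounded.
\item $V^\lambda$ has finitely many linearly independent singular vectors if and only if $N\xi$ is open in
$\xi+\bb^\perp$. In that case there is at most one of each weight.
\end{itemize}
Neither property depends on the restriction of $\lambda$ to $\tor$.
\end{thm}

For semisimple $\g$ the pairing $\xi([\g^+,\g^-])$ is nondegenerate when $\xi$ is a regular element of $\tor^*$.
Thus $\delta=c=0$, and we recover the two classical facts recalled in the introduction.

\section{Conformal Galilei algebras}
\label{Sec:CGA}

Let $\ell\in\{\half,\frac32,\ldots\}$ and $d\geq1$. The centrally extended conformal Galilei algebra is spanned by
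$H,D,C$, the rotations $so(d)$, a central element $M$, and $so(d)$-vectors $P_n=(P_n^1,\ldots,P_n^d)$ for
$0\leq n\leq2\ell$. In the conventions of \cite{AIK}, the nonzero brackets not involving rotations are
\[
\begin{array}{lll}
[D,H]=2H, & [D,C]=-2C, & [C,H]=D,\\[4pt]
{[H,P^i_n]}=-nP^i_{n-1}, & [D,P^i_n]=2(\ell-n)P^i_n, & [C,P^i_n]=(2\ell-n)P^i_{n+1},
\end{array}
\]
\[
[P^i_n,P^i_{2\ell-n}]=(-1)^{n+\ell+\half}\,n!\,(2\ell-n)!\,M.
\]
Let $\n_{so}^\pm$ be opposite maximal nilpotent subalgebras of $so(d)$ spanned by root vectors, which are zero for
$d\leq2$. We take $h_0$ to be a large multiple of $D$ plus the sum of the positive coroots of $so(d)$. Then $\n$ is
spanned by $H$, $\n_{so}^+$, $M$ and the $P_n$ with $n<\ell$, and $\g^-$ is spanned by $C$, $\n_{so}^-$ and the
$P_n$ with $n>\ell$. The restriction $\lambda|_\n$ is determined by the mass $\mu=\lambda(M)$.

\begin{thm}\label{thm-cga}
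If $\mu\neq0$ then $\delta=c=0$. If $\mu=0$ then
\[
\delta=\left\{\begin{array}{ll} d, & \ell=\half,\\[3pt] d(\ell+\half)-1, & \ell\geq\frac32,\end{array}\right.
\qquad c=\delta-1-\left\lfloor\frac d2\right\rfloor.
\]
In particular, a massless Verma module has all its singular vectors of multiplicity one if and only if $(d,\ell)$
is $(1,\half)$, $(2,\half)$ or $(1,\frac32)$.
\end{thm}
\begin{pf}
If $\mu\neq0$, take $\xi\in X$ that vanishes on $\g^\pm$ and is generic on $\tor$. The pairing $\xi([\g^+,\g^-])$
is then block diagonal and nondegenerate.

Let $\mu=0$, and consider the matrix $\xi([\n,\g^-])$ for generic $\xi\in X$. The row $M$ is zero. The rows $P^i_n$
are supported in the column $C$, and are not all zero. The rows $\n_{so}^+$ form an invertible block on the columns
$\n_{so}^-$. The row $H$ vanishes on these columns, and is nonzero on the columns $P^i_n$ exactly when
$\ell\geq\frac32$. So the rank is $\dim\n^+_{so}+1$ for $\ell=\half$ and $\dim\n^+_{so}+2$ otherwise, which gives
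$\delta$.

It remains to show that $\tor_1=0$, since $r=1+\lfloor d/2\rfloor$. The restriction of $\xi$ to $so(d)$ and to the
$P^i_{\ell+\half}$ is unaffected by $H$, $M$ and the $P_n$ with $n<\ell$. Suppose that an element of $\bb_\xi$ has
component $aD+y$ in $\C D\oplus so(d)$. Then $y$ lies in the Cartan subalgebra which stabilizes $\xi|_{so(d)}$.
This subalgebra and $D$ act diagonally on $\C^d$, and $aD+y$ kills the generic vector $\xi(P_{\ell+\half})$. Hence
$aD+y$ acts as zero on $\C^d$. As $y$ is traceless, we get $a=0$ and $y=0$.
\end{pf}

For $d=1$ and $\mu=0$ the result can be checked directly. The generator $P_{\ell-\half}$ lowers the degree in $C$
by exactly one whenever this degree is positive, so a singular vector does not involve $C$. The singular vectors
are therefore the homogeneous elements of the kernel of $H$ on $\C[P_{\ell+\half},\ldots,P_{2\ell}]$. These are
the classical semi-invariants of a binary form of degree $\ell-\half$. For $\ell\geq\frac32$ they have
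transcendence degree $\ell-\half$, in agreement with Theorem \ref{thm-cga}.

\section{Concluding remarks}

Theorem \ref{thm-main} determines the order of growth of the singular vectors in every Verma module over an
algebraic Lie algebra, and Theorem \ref{thm-verma} decides exactly when Verma's theorem remains true. Both require
only the ranks of the two matrices in (\ref{exponents}).

We have not listed the individual weights of the singular vectors, as \cite{BGG} does in the semisimple case, nor
determined the constants implied by the symbol $\asymp$. The last example shows that a complete list would
contain the covariants of binary forms of all degrees. It would be interesting to describe the finite set of
translates in Theorem \ref{thm-main} in terms of the Weyl group of $\s$.

\end{document}
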